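\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ttd}{ttd}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Integer Programs Without Upper Bounds:\\ A Dichotomy Beyond Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer programs with small coefficients are tractable when their constraint graph has bounded treedepth. Briański, Lassota, Pekárková, Pilipczuk, and Reuter showed that, with lower and upper bounds on the variables, feasibility is $\NP$-hard already when this graph is a path. They asked whether the same is true for the standard form $Ax=b$, $x\ge 0$. We give an algorithm for this case whose running time is polynomial in the input size and the largest coefficient. So for standard-form feasibility, treedepth is not the boundary of tractability. We then determine the boundary for every class of constraint graphs that is closed under topological minors. For any fixed coefficient bound $\Delta\ge3$, the problem is $\NP$-complete if the class contains all cycles, all combs, or all spiders, and it is solvable in polynomial time otherwise. The tractable classes are governed by a relaxation of treedepth, for which the problem is in $\mathsf{XP}$ but $\mathsf{W}[1]$-hard.
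\end{abstract}

\section{Introduction}

This paper is about deciding whether an integer program in \emph{standard form},
\begin{equation}
  Ax=b,\qquad x\in\N^n, \tag{S}\label{S}
\end{equation}
has a solution. Here $\N=\{0,1,2,\dots\}$, $A\in\Z^{m\times n}$, and $b\in\Z^m$ is written in binary. We denote the encoding length by $|I|$, and $\Delta\ge2$ is an upper bound on the absolute values of the entries of $A$.

The problem is $\NP$-complete, and a central aim of parameterized integer programming is to find out which patterns of non-zero entries make it easy. The pattern is recorded by the \emph{constraint graph} $G(A)$. Its vertices are the rows of $A$, and two rows are adjacent if they have a variable in common. The measure behind the main positive results is \emph{treedepth}. The graph with no vertices has treedepth $0$, a connected graph has $\td(G)=1+\min_v\td(G-v)$, and for any other graph one takes the maximum over its components. Following the work on $n$-fold programs~\cite{HOR}, integer programming was shown to be fixed-parameter tractable in $\Delta$ and $\td(G(A))$, even with bounds on the variables and a linear objective~\cite{EHK,KLO,EHKKLO}. Fixed-parameter algorithms were recently found for $4$-block programs as well~\cite{JOW,KLL}; there it is the row--column incidence graph that has bounded treedepth.

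Weaker notions of width have mostly led to hardness. Bounded treewidth does not suffice~\cite{GO}, and neither does bounded treedepth of the incidence graph in general~\cite{EGKOPW}. Dynamic programming over tree or branch decompositions takes polynomial time when the domains or the right-hand sides are small~\cite{CG,GOR}, but not when they are arbitrary binary numbers. The sharpest result of this kind is due to Briański, Lassota, Pekárková, Pilipczuk, and Reuter~\cite{BLPPR}. They call a matrix \emph{path-like} if the non-zero entries of each column lie in at most two consecutive rows. They prove that feasibility of $Ax=b$, $l\le x\le u$ over the integers is $\NP$-hard for path-like matrices with $\Delta=8$. A class of graphs that is closed under subgraphs has unbounded treedepth exactly when it contains all paths. For programs with two-sided bounds, their theorem therefore identifies treedepth as the exact boundary.

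The standard form is usually regarded as equivalent, since a bound $x_j\le u_j$ can be written as a new row $x_j+\bar x_j=u_j$. This keeps the treedepth bounded, but it destroys a path. Accordingly, it is asked in~\cite{BLPPR} whether path-like programs of the form~\eqref{S} are $\NP$-hard too. Unless $\mathsf P=\NP$, they are not.

\begin{theorem}\label{thm:path}
If $A$ is path-like, then feasibility of~\eqref{S} can be decided in time polynomial in $|I|$ and $\Delta$.
\end{theorem}

The dependence on $\Delta$ cannot be improved to a polynomial in $\log\Delta$ unless $\mathsf P=\NP$, because a single row expresses unbounded knapsack. Free variables and variables with one finite bound reduce to~\eqref{S} without changing the graph, so the hardness in~\cite{BLPPR} really comes from two-sided bounds. Note that the system $x_{i+1}=2x_i$ is path-like. Hence subdeterminants and Graver basis elements can be exponentially large here, and the usual methods based on them do not apply.

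Theorem~\ref{thm:path} reopens the question of where the boundary lies for the standard form. Our main result answers it. The \emph{$t$-comb} is a path on $t$ vertices with a pendant vertex attached to each of them. The \emph{$t$-spider} consists of $t$ paths with $t$ edges each that share one end and are otherwise disjoint. A graph $H$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of $H$ as a subgraph.

\begin{theorem}\label{thm:main}
Fix $\Delta\ge3$ and a class of graphs $\mathcal G$ that is closed under topological minors. Consider the feasibility problem for~\eqref{S} restricted to matrices with $G(A)\in\mathcal G$ and entries bounded by $\Delta$ in absolute value. If $\mathcal G$ contains all cycles, all combs, or all spiders, then the problem is $\NP$-complete. Otherwise it is solvable in polynomial time.
\end{theorem}

The tractable side is described by one parameter. A \emph{thread} of a graph is a path with at least one edge such that all its edges are bridges and all its internal vertices have degree $2$ in the graph. The \emph{threaded treedepth} $\ttd(G)$ is the least $k$ with the following property: every component of $G$ has at most $k$ edge-disjoint threads such that deleting their edges leaves a graph of treedepth at most $k$. We have $\ttd(G)\le\td(G)$, and every path has threaded treedepth $1$. We show that every class in the second case of Theorem~\ref{thm:main} has bounded threaded treedepth, and we determine the parameterized complexity for this parameter.

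\begin{theorem}\label{thm:param}
Let $k=\ttd(G(A))$.
\begin{enumerate}
\item[(a)] Feasibility of~\eqref{S} can be decided in time $f(k,\Delta)\cdot|I|^{O(k)}$ for a computable function $f$.
\item[(b)] The problem is $\mathsf W[1]$-hard parameterized by $k$, even for $\Delta=3$.
\end{enumerate}
\end{theorem}

The main new ingredient is an observation about the variables that link two consecutive rows. If their columns are parallel, they pass on the set of attainable values essentially by an affine map. If they are not, they forget almost everything about this set: polynomially many of its elements determine all that is passed on. To handle the parts of small treedepth, we use the idea of Cslovjecsek, Koutecký, Lassota, Pilipczuk, and Polak~\cite{CKLPP} of splitting a right-hand side into small ones without losing solutions. Our reduction for cycles and combs goes through a form of simultaneous Diophantine approximation, in the spirit of~\cite{Lag,ER}. It borrows from~\cite{BLPPR} the trick of first multiplying a number by a power of one prime, so that it can be recovered after division with remainder by a power of another.

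Section~\ref{sec:alg} contains the algorithms and the graph-theoretic argument, and Section~\ref{sec:hard} contains the lower bounds. Each begins with an outline.

\section{Tractability}\label{sec:alg}

We process the rows in order and maintain the set of values that the remaining variables may have to contribute to the current row. This set can be exponentially large, so we store it as a union of simple pieces. The point is that the number of pieces grows additively along a path and not multiplicatively. We then show that a part of bounded treedepth can be replaced by a bounded number of variables, and finally that excluding a cycle, a comb, and a spider leaves only boundedly many such parts and paths in each component.

Throughout, $f$ denotes computable functions that may differ from one occurrence to the next, and we assume that $A$ has no zero column. We use two classical results.
\begin{itemize}
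\item Integer feasibility of a system of linear inequalities in $c$ variables can be decided in time $f(c)$ times a polynomial in its encoding length~\cite{Len}.
\item If~\eqref{S} is feasible, then it has a solution $x^*$ with entries at most $n(ma)^{2m+1}$, where $a$ is the largest absolute value of an entry of $A$ or $b$~\cite{Pap}.
\end{itemize}
Given an instance, we fix an integer $U\ge2$ with $\log U\le|I|^{O(1)}$ that bounds all $|b_i|$ and all $\sum_j|A_{ij}|x^*_j$.

A \emph{piece with $c$ variables} is a set of the form
\[
  \{g_0+gz_1 \mid z\in\Z^c,\ Bz\le d\}\subseteq\Z,
\]
given by integer data $g_0,g,B,d$ in binary. Pieces with one variable are finite or infinite arithmetic progressions. By~\cite{Len} and binary search, we can find the least and the greatest element of a piece within a given bounded interval and residue class, in time $f(c)$ times a polynomial. In particular, we can test membership.

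\paragraph{Paths.}
The \emph{monoid} generated by a set of vectors in $\Z^2$ consists of their combinations with coefficients in $\N$. For such a monoid $M$ and a set $T\subseteq\Z$, put
\[
  M[T]=\{q \mid (p,q)\in M\text{ for some }p\in T\cap[-U,U]\}.
\]

\begin{lemma}\label{lem:chain}
Let $T_0$ be given as a union of $N$ pieces with at most $c$ variables each. Let $M_1,\dots,M_\ell$ be monoids given by generators in $[-\Delta,\Delta]^2$, let $\beta_1,\dots,\beta_\ell\in[-U,U]$ be integers, and define $T_i=\beta_i-M_i[T_{i-1}]$. Then $T_\ell$ can be written as a union of at most
\[
  N+\ell\cdot\Delta^{O(1)}\log U
\]
pieces with at most $c$ variables each, in time $f(c)$ times a polynomial in $\Delta$ and the size of this input. The largest number of inequalities in a piece grows by $O(\ell)$, and the largest bit length of a number grows by $O(\ell\log(\Delta U))$.
\end{lemma}

\begin{proof}
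Negating and translating a piece is immediate. It therefore suffices to compute $M[T]$ from $T$ with the stated increase for $\ell=1$. We may assume that the generators of $M$ are distinct.

\medskip\noindent\emph{Case 1: the generators do not span $\R^2$.}
They generate a group $\Z w$ with $w=(w_1,w_2)\in[-\Delta,\Delta]^2$. Thus $M=\{\lambda w\mid\lambda\in\Lambda\}$, where $\Lambda\subseteq\Z$ is a monoid generated by integers of absolute value at most $\Delta$ with greatest common divisor $1$. (For $w=0$, take $\Lambda=\Z$.) If these integers have both signs, then $\Lambda=\Z$. Otherwise, after possibly negating $w$, we have $\Lambda\subseteq\N$, and $\Lambda$ contains every integer that is at least $\Delta^2$. So $\Lambda=\Lambda_0\cup J$, where $\Lambda_0\subseteq[0,\Delta^2)$ is found by dynamic programming and $J$ is $\Z$ or $\Z\cap[\Delta^2,\infty)$.

If $w_1=0$, then $M[T]$ equals $w_2\Lambda$ if $0\in T$ and is empty otherwise. This needs at most $\Delta^2+1$ pieces.

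Suppose that $w_1\ne0$. For each $\lambda\in\Lambda_0$ with $\lambda w_1\in T\cap[-U,U]$, we output the piece $\{\lambda w_2\}$. To account for $J$, consider a piece of $T$. The congruence $g_0+gz_1\equiv0\pmod{w_1}$ either has no solution, and we drop the piece, or its solutions are $z_1=r+hz_1'$ with $z_1'\in\Z$, for some $0\le r<h\le|w_1|$. We make this substitution. Then $\lambda=(g_0+gz_1)/w_1$ is an affine function of $z_1'$ with integer coefficients. We add the conditions $\lambda\in J$ and $|\lambda w_1|\le U$, and take $\lambda w_2$ as the value of the piece. Each old piece thus yields at most one new piece with the same number of variables. It has at most three more inequalities, and its numbers have $O(\log(\Delta U))$ more bits.

\medskip\noindent\emph{Case 2: the generators span $\R^2$.}
We show that $M[T]$ is a union of $\Delta^{O(1)}\log U$ arithmetic progressions, whatever $T$ is.

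Write an element of $M$ as a combination of the generators with lexicographically least coefficient vector. The generators with coefficient at least $2\Delta^2$ are linearly independent. Indeed, otherwise Cramer's rule gives a non-zero integer dependency among them with entries of absolute value at most $2\Delta^2$. We could both add and subtract it, and one of the two results would be lexicographically smaller. There are at most $(2\Delta+1)^2$ generators, so $M$ is the union of the sets
\[
  s+K,\qquad K=\N u+\N v,
\]
where $u,v$ are linearly independent generators and $s$ is a sum of at most $2\Delta^2(2\Delta+1)^2$ generators. As $\|s\|_\infty\le\Delta^{O(1)}$, all these sets can be listed in time $\Delta^{O(1)}$. We treat each of them separately. Let $D=|\det(u,v)|\le2\Delta^2$ and $K_p=\{q\mid(p,q)\in K\}$.

\begin{claim}\label{claim:forget}
If $0<p'\le p\le p''\le(1+\Delta^{-3})p'$ and $p'\equiv p\equiv p''\pmod D$, then $K_p\subseteq K_{p'}\cup K_{p''}$.
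\end{claim}

\begin{proof}
The set $K$ is the intersection of $\cone(u,v)$ with the lattice $\Z u+\Z v$. This lattice contains $(D,0)$, so the condition it imposes on $q$ is the same for $p'$, $p$, and $p''$. The cone imposes the condition $q\in pL$, where $L=\{\theta\in\R\mid(1,\theta)\in\cone(u,v)\}$. It remains to show that $pL\subseteq p'L\cup p''L$, and we may assume that $L\neq\emptyset$.

The intervals $p'L$ and $p''L$ intersect. This is clear if $L$ is unbounded. Otherwise $L=[\alpha,\beta]$, where $\alpha$ and $\beta$ are the slopes of $u$ and $v$. Then $|\alpha|,|\beta|\le\Delta$ and $\beta-\alpha\ge\Delta^{-2}$. For $\rho=p''/p'$ this gives $\rho\alpha\le\alpha+\Delta^{-2}\le\beta$ and $\rho\beta\ge\beta-\Delta^{-2}\ge\alpha$, as required.

Hence $p'L\cup p''L$ is an interval. For each $\theta\in L$ it contains $p'\theta$ and $p''\theta$, and therefore $p\theta$.
\end{proof}

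By reflection, the corresponding statement holds for negative numbers. Let $T'=(T\cap[-U,U])-s_1$. The contribution of $s+K$ to $M[T]$ is $s_2+\bigcup_{p\in T'}K_p$. Define $a_0=1$ and $a_{j+1}=\lfloor(1+\Delta^{-3})a_j\rfloor+1$. The set $\{0\}$ and $O(\Delta^3\log(\Delta U))$ of the intervals $\pm[a_j,a_{j+1})$ cover $T'$. In each of these sets and each residue class modulo $D$, we find the least and the greatest element of $T'$, if there is any. By Claim~\ref{claim:forget}, the union does not change when $p$ is restricted to these elements. Each set $K_p$ is an arithmetic progression, described by numbers with $O(\log(\Delta U))$ bits. This gives $\Delta^{O(1)}\log U$ pieces in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Append a zero row with $b_{m+1}=0$. For $1\le i\le m$, let $M_i$ be generated by the pairs $(A_{ij},A_{i+1,j})$ over all columns $j$ whose first non-zero entry is in row $i$. Then~\eqref{S} is feasible if and only if there are $(p_i,q_i)\in M_i$ with $p_1=b_1$ and $q_i+p_{i+1}=b_{i+1}$ for all $i<m$. By the choice of $U$, we may also require $|p_i|\le U$. So~\eqref{S} is feasible if and only if $T_m\ne\emptyset$, where $T_0=\{b_1\}$ and $T_i=b_{i+1}-M_i[T_{i-1}]$. We compute $T_m$ by Lemma~\ref{lem:chain} with $c=1$.
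\end{proof}

\paragraph{Parts of bounded treedepth.}
The pieces that arrive through threads have large coefficients, so we cannot simply hand them to an algorithm for bounded treedepth. Instead we compress the part at which they arrive. Declare a set $R$ of rows to be \emph{open} and the other rows to be \emph{closed}. The \emph{image} of the system is
\[
  \{A_Rx\mid x\in\N^n\text{ satisfies the closed rows}\}\subseteq\Z^R .
\]

\begin{lemma}\label{lem:compress}
Suppose that $|R|\le r$ and $\td(G(A)-R)\le d$. In time $f(r,d,\Delta)\cdot|I|^{O(d+1)}$ one can compute a standard-form system with open rows indexed by $R$ and with the same image, whose matrix has dimensions and entries bounded by $f(r,d,\Delta)$. Its right-hand side has at most $f(r,d,\Delta)\cdot|I|$ bits.
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded by a computable function of $r$, $d$, and $\Delta$, and sums of sets are Minkowski sums. We use induction on $d$. If $d=0$, there are no closed rows and it suffices to remove repeated columns.

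Let $d\ge1$, and let $C_1,\dots,C_t$ be the components of $G(A)-R$. The support of a column meets at most one of them. So the image is $Y_0+Y_1+\dots+Y_t$, where $Y_0$ comes from the columns supported in $R$, and $Y_i$ comes from the columns meeting $C_i$, subject to the rows of $C_i$. We treat $Y_0$ as in the case $d=0$. For $i\geq1$, we find a row $v\in C_i$ with $\td(C_i-v)\le d-1$ by exhaustive search, apply the induction hypothesis with open rows $R\cup\{v\}$, and close $v$ again. This gives
\[
  Y_i=E_i\cdot\Sol(D_i,b^i),\qquad\text{where }\Sol(D,c)=\{x\ge0\text{ integral}\mid Dx=c\},
\]
and the matrices $E_i,D_i$ have bounded dimensions and entries. The vectors $b^i$ may be large and all different. The next claim is a version of the decomposition into small right-hand sides from~\cite{CKLPP}; we include a short proof.

\begin{claim}\label{claim:split}
Let $D$ have bounded dimensions and entries, and let $c$ be an integer vector. Then $\Sol(D,c)$ is a sum of one or more sets $\Sol(D,c')$ with $c'$ bounded. The multiplicities of the summands are at most $\|c\|_\infty+1$ and can be computed with a bounded number of arithmetic operations.
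\end{claim}

\begin{proof}
Let $\mathcal B$ be the family of linearly independent sets of columns of $D$, and let $Q$ be the product of the absolute values of the non-zero minors of $D$. For $B\in\mathcal B$ and $y\in\cone(B)$, let $x_B(y)\ge0$ be the unique solution of $Dx=y$ supported on $B$. Fix a finite set of integer linear forms, depending only on $D$ and including the coordinate functions, such that each $\cone(B)$ is obtained by requiring some of them to be non-negative.

The vectors on which every form is zero or has the same sign as on $c$ constitute a pointed cone. Its primitive integer extreme rays are bounded. Write $c=\sum_j\lambda_jw_j$ with some of these rays $w_j$ and all $\lambda_j>0$. The $w_j$ lie in a common orthant, so $\lambda_j\le\|c\|_\infty$. Any vector $y=\sum_j\mu_jw_j$ with all $\mu_j>0$ has the same sign as $c$ on every form. Consequently, if $y\in\cone(B)$, then $w_j\in\cone(B)$ for all $j$.

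Suppose that such a vector $y$ is integral and that $\mu_j>|\mathcal B|Q$ for some $j$. We show that
\begin{equation}\label{eq:split}
  \Sol(D,y)=\Sol(D,y-Qw_j)+\Sol(D,Qw_j).
\end{equation}
The inclusion $\supseteq$ is clear. Any $x\in\Sol(D,y)$ is a convex combination of basic feasible solutions plus a non-negative vector. So for some $B\in\mathcal B$ with $y\in\cone(B)$,
\[
  x\ \ge\ \frac{x_B(y)}{|\mathcal B|}\ =\ \frac{1}{|\mathcal B|}\sum_i\mu_i\,x_B(w_i)\ \ge\ Q\,x_B(w_j).
\]
The last vector is integral by Cramer's rule, so it lies in $\Sol(D,Qw_j)$. This proves~\eqref{eq:split}.

Start with $y=c$ and apply~\eqref{eq:split} until all $\mu_j$ are at most $|\mathcal B|Q$. The coefficients stay positive, the remaining vector $y$ is bounded, and the number of applications for each $j$ is found by one division.
\end{proof}

By the claim, $Y_1+\dots+Y_t$ is a sum of sets $E\cdot\Sol(D,c')$ with only boundedly many different triples $(E,D,c')$. Suppose that a triple occurs $\mu\ge1$ times. Let $Z$ be the set of coordinatewise minimal elements of $\Sol(D,c')$. This set is finite and computable, because $(z,1)$ is in the Graver basis of $(D\mid{-c'})$ for every $z\in Z$. As it depends only on $D$ and $c'$, it is bounded. We have $\Sol(D,c')=Z+\Sol(D,0)$. Hence the sum of the $\mu$ copies is
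\[
  \Bigl\{Ex+\sum_{z\in Z}y_z\,Ez\ \Bigm|\ Dx=0,\ \sum_{z\in Z}y_z=\mu,\ x,y\ge0\text{ integral}\Bigr\}.
\]
This is the image of a system with a bounded matrix. We put these systems and the one for $Y_0$ side by side, sharing only the open rows. At each level of the induction, the bit length of the right-hand side entries grows by $O(\log (m+1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}(a)]
We may assume that $G(A)$ is connected. A thread is determined by its ends, so we can find at most $k$ threads as in the definition of $\ttd$ in time $m^{O(k)}$. Delete their edges and internal vertices, and call the remaining components \emph{cores}. The cores and the threads are the nodes and edges of a tree, which we root arbitrarily.

Write each thread as $v_0v_1\dots v_\ell$, with $v_0$ in the child core. To its $i$-th edge we assign the columns with support $\{v_{i-1},v_i\}$ and, if $i<\ell$, those with support $\{v_i\}$. Let $M_i$ be the monoid generated by their entries in rows $v_{i-1}$ and $v_i$. The support of a column is a clique, and a bridge lies in no triangle. So every column not assigned to a thread is supported within one core.

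For a thread $P$, let $S_P$ be the set of values that its columns can contribute to row $v_\ell$ while all rows on the child side of the edge $v_{\ell-1}v_\ell$ are satisfied. Working from the leaves upwards, we compute a subset $S'_P\subseteq S_P$ as a union of pieces. If~\eqref{S} is feasible, this subset will contain the value given by $x^*$.

Let $C$ be the child core of $P$, and let $P_1,\dots,P_j$ be the threads directly below $C$, ending in rows $r_1,\dots,r_j$ of $C$. Take the rows of $C$ and the columns supported in $C$, with open rows $R=\{v_0,r_1,\dots,r_j\}$. Lemma~\ref{lem:compress} describes the image $Y$ of this system with $f(k,\Delta)$ variables. Let $T_0$ be the set of integers $p$ for which
\[
  y+s_1e_{r_1}+\dots+s_je_{r_j}+p\,e_{v_0}=b_R
\]
has a solution with $y\in Y$ and $s_i\in S'_{P_i}$, where $e_r$ denotes a unit vector. Each choice of one piece from every $S'_{P_i}$ gives one piece of $T_0$, with $z_1=p$. We apply Lemma~\ref{lem:chain} with $\beta_i=b_{v_i}$ for $i<\ell$ and $\beta_\ell=0$, and set $S'_P=-T_\ell$. Values are lost only by truncation to $[-U,U]$, which does not affect those given by $x^*$. At the root core we form the same equation without the row $v_0$ and the term in $p$, and test every choice of pieces using~\cite{Len}. One of these tests succeeds if and only if~\eqref{S} is feasible.

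Let $\Pi=(\Delta|I|)^{O(1)}$ bound the number of pieces added along one thread. Suppose that there are $h$ threads at or below $P$. By induction, $S'_P$ has at most $(2\Pi)^{h-1}+\Pi\le(2\Pi)^h$ pieces. There are at most $k+1$ cores, so every piece has $f(k,\Delta)$ variables and encoding length $f(k,\Delta)\cdot|I|^{O(1)}$. The running time follows.
\end{proof}

\paragraph{Excluding a cycle, a comb, and a spider.}
It remains to connect the parameter with the three families in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:graph}
Let $t\ge3$. If $G$ contains neither the cycle on $t$ vertices, nor the $t$-comb, nor the $t$-spider as a topological minor, then $\ttd(G)\le f(t)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. All its cycles have fewer than $t$ vertices. Call a vertex \emph{branching} if it has degree at least $3$ in $G$.

First, every path $P$ has at most $d=2t^2$ internal branching vertices. Otherwise choose $t$ of them at pairwise distance at least $2t$ along $P$. Each chosen vertex $v$ has an edge $vw$ that is not in $P$. If $w\notin P$, we use $w$ as the tooth of $v$. No two chosen vertices share such a tooth, since this would give a long cycle. If $w\in P$, the segment of $P$ between $v$ and $w$ has at least $2$ and fewer than $t$ edges. We replace it by the edge $vw$, and use the neighbor of $v$ on the discarded segment as the tooth. These segments are pairwise disjoint, so we obtain a subdivision of the $t$-comb, a contradiction.

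Call a thread \emph{long} if it is inclusion-maximal and has at least $t$ edges. If one edge at a vertex of degree $2$ is a bridge, then so is the other. Hence maximal threads are edge-disjoint, and their ends do not have degree $2$. Any path with $t$ edges and no internal branching vertex is a thread, because a cycle through one of its edges would contain all of them. So after deleting the edges of all long threads, every path has at most $p=(d+1)t$ vertices. A depth-first search forest shows that the remaining graph has treedepth at most $p$.

We finally bound the number of long threads. As before, they are the edges of a tree whose nodes are the cores. A path with $j$ edges in this tree gives a path in $G$ with at least $j-1$ internal branching vertices, so the tree has diameter at most $d+1$. Suppose that some core is incident with more than $t^p$ long threads. Take a rooted spanning tree of the core and attach these threads to it. Every path from the root has at most $p$ vertices in the core. So some vertex of the core has $t$ downward edges that each begin a path containing a whole long thread. These paths contain a $t$-spider, a contradiction. The tree of cores thus has bounded diameter and bounded degree.
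\end{proof}

If a class closed under topological minors misses some cycle, some comb, and some spider, then it also misses all larger ones. Lemma~\ref{lem:graph} and Theorem~\ref{thm:param}(a) therefore prove the polynomial case of Theorem~\ref{thm:main}.

\section{Hardness}\label{sec:hard}

All our reductions are built from \emph{chains}. A chain applies the operations of Table~\ref{tab:ops} one after another, the output variable of each being the input variable of the next. All variables range over $\N$, and $r,p,q$ are fresh in each operation. The constraint graph of a chain is a path, and its coefficients are bounded by $3$. Multiplication or exact division by $2^a$ or $3^a$ takes $a$ rows.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Operation & Relation & Constraints\\
\midrule
Multiplication by $g\in\{2,3\}$ & $y=gx$ & $gx-y=0$\\
Exact division by $g\in\{2,3\}$ & $x=gy$ & $x-gy=0$\\
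Shift with loss $r$ & $y=x+c-r$ & $x-y-r=-c$\\
Stretching & $x+c\le y+d\le2(x+c)$ & $x-p-q=-c$, \ $p+2q-y=d$\\
Shrinking & $y+d\le x+c\le2(y+d)$ & $x-p-2q=-c$, \ $p+q-y=d$\\
\bottomrule
\end{tabular}
\caption{Operations with input $x$, output $y$, and integer constants $c,d$.}
\label{tab:ops}
\end{table}

For cycles and combs, we build a chain that never increases its input and can preserve it exactly when the input encodes a solution of \textsc{Subset Sum}. Closing the chain into a cycle, or attaching teeth to it, forces the input to be preserved. For spiders, each leg chooses between two values and the center adds them up. The problem is in $\NP$ by~\cite{Pap}, so the next two lemmas complete the proof of Theorem~\ref{thm:main}. In both, the \textsc{Subset Sum} instance consists of positive integers $s_1,\dots,s_n$ and a target $t\in\N$.

\begin{lemma}\label{lem:cycle}
Feasibility of~\eqref{S} with $\Delta=3$ is $\NP$-hard when $G(A)$ is a cycle, and also when $G(A)$ is a subgraph of a comb.
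\end{lemma}

\begin{proof}
A \emph{test} on $z\in\N$ is a condition of the form
\[
  (3^ez+c)\bmod2^a\ \le\ h,\qquad\text{where }0\le c,h<2^a<3^e .
\]

\noindent\textbf{From Subset Sum to tests.}
Choose the least $k$ with $3^k>t+\sum_js_j$ and the least $B$ with $2^B>3^k$, and put $N=nB$. Let $w_j\in[0,3^k)$ satisfy $w_j2^{(j-1)B}\equiv s_j\pmod{3^k}$. The instance has a solution if and only if some integer $x\in[0,2^N)$ has the following two properties:
\begin{enumerate}
\item[(i)] for each $j$, the $j$-th least significant digit of $x$ in base $2^B$ is $0$ or $w_j$;
\item[(ii)] $x\equiv t\pmod{3^k}$.
\end{enumerate}
As $z$ ranges over $\N$, the number $x=3^{N+k}z\bmod2^N$ takes every value in $[0,2^N)$. We express (i) and (ii) as tests on $z$.

Property (i) for the index $j$ says that $3^{N+k}z\bmod2^{jB}$ avoids at most two intervals. Avoiding one of them means lying in a non-empty cyclic interval modulo $2^{jB}$, and this is a test.

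For (ii), let $y=3^{-k}(x-t)\bmod2^N$ and $h=\lfloor(2^N-1-t)/3^k\rfloor$, where the inverse is taken modulo $2^N$. If (ii) holds, then $x\ge t$ because $t<3^k$, and so $y=(x-t)/3^k\le h$. Conversely, if $y\le h$, then $t+3^ky$ lies in $[0,2^N)$ and is congruent to $x$ modulo $2^N$, so it equals $x$. Thus (ii) is equivalent to $y\le h$. Since $y=(3^Nz+c)\bmod2^N$ for $c=-3^{-k}t\bmod 2^N$, this is a test too. We have obtained at most $2n+1$ tests, all with polynomially bounded exponents.

\medskip\noindent\textbf{A chain for one test.}
Starting from the input $z$, we multiply by $3^e$, shift by $c$ with loss $r$, divide by $2^a$, multiply by $2^a$, shift by $h-c$ with loss $r'$, and divide by $3^e$. Let $z'$ be the output. Every solution satisfies
\begin{equation}\label{eq:loss}
  r\equiv3^ez+c\pmod{2^a}\qquad\text{and}\qquad3^e(z'-z)=h-r-r'.
\end{equation}
Since $h<3^e$, we have $z'\le z$. If $z'=z$, then $0\le r\le h$, and so $z$ passes the test. Conversely, suppose that $z$ passes. Then $r=(3^ez+c)\bmod2^a$ and $r'=h-r$ give a solution with $z'=z$ in which all variables are non-negative integers.

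Concatenate the chains of all tests, and call the first input $z_{\rm in}$ and the last output $z_{\rm out}$. Every solution has $z_{\rm out}\le z_{\rm in}$. There is a solution with equality if and only if some $z$ passes all tests.

\medskip\noindent\textbf{Forcing equality.}
Identifying the variables $z_{\rm out}$ and $z_{\rm in}$ forces equality and turns the constraint graph into a cycle. Alternatively, leave the chain open and add the rows $r+\bar r=h$ and $r'+\bar r'=h$ for each test, with fresh variables $\bar r,\bar r'$. The solutions constructed above extend to these rows. Conversely, \eqref{eq:loss} now gives $3^e|z'-z|\le h$, so $z'=z$. Each loss variable occurs in only one row of the chain, and each row of the chain has at most one loss variable. So the constraint graph is a subgraph of a comb.
\end{proof}

\begin{lemma}\label{lem:spider}
Feasibility of~\eqref{S} with $\Delta=2$ is $\NP$-hard when $G(A)$ is a subgraph of a spider.
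\end{lemma}

\begin{proof}
For each $j$, choose the least $a$ with $2^a\ge s_j$ and put $c=2^a-s_j$. The $j$-th leg starts with the row $x+\bar x=1$, multiplies $x$ by $2^a$, and stretches the result to a variable $u$ with
\[
  2^ax+c\ \le\ u+2c\ \le\ 2(2^ax+c).
\]
It ends with the row $u+y_j=s_j$. If $x=0$, the only possible value is $u=0$. If $x=1$, the only possible value is $u=s_j$. So the possible values of $y_j$ are exactly $0$ and $s_j$. The center of the spider is the row $\sum_jy_j=t$.
\end{proof}

Next we show that the exponent in Theorem~\ref{thm:param}(a) has to depend on $k$, unless $\mathsf{FPT}=\mathsf W[1]$. Stretching and shrinking blur a value into an interval. We use two chains that blur the same values in opposite directions, so that the values are recovered by intersecting the outputs.

\begin{proof}[Proof of Theorem~\ref{thm:param}(b)]
Let $W_1=1,W_2,\dots,W_N$ be powers of $2$ with $W_{s}/W_{s-1}\ge16^{N+1}$, and put $x_s=W_1+\dots+W_s$.

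\begin{claim}\label{claim:select}
There are two chains, of size polynomial in $N$ and $\log W_N$ and with outputs $u$ and $l$, such that after adding the row $u-2l=-1$ the possible values of $u$ are exactly $x_1,\dots,x_N$.
\end{claim}

\begin{proof}
Both chains start with a row that sets their input to $0$, and then perform $N$ rounds. The rounds use the multipliers $D=2,\ W_N/W_{N-1},\dots,W_2/W_1$, in this order. A round multiplies its input $y$ by $D$. The first chain then shrinks with $(c,d)=(2,1)$, and the second chain stretches with $(c,d)=(D/2,D-1)$. The possible outputs of the round are the numbers $y'\in\N$ with
\[
  Dy/2\le y'\le Dy+1\qquad\text{and}\qquad Dy-D/2+1\le y'\le2Dy+1,
\]
respectively. In both chains, input $0$ has exactly the outputs $0$ and $1$.

Let $X_0=\emptyset$ and $X_i=\{1\}\cup\{Dx+1\mid x\in X_{i-1}\}$, where $D$ is the multiplier of round $i$. These sets consist of odd numbers, and $X_N=\{x_1,\dots,x_N\}$. The displayed bounds give the following by induction on $i$.
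\begin{itemize}
\item After round $i$, the first chain can output $0$ and every $x\in X_i$. Each of its non-zero outputs lies in $[x/4^i,\,x]$ for some $x\in X_i$.
\item After round $i$, the second chain can output $0$ and $(x+1)/2$ for every $x\in X_i$. Each of its non-zero outputs lies in $[(x+1)/2,\,4^ix]$ for some $x\in X_i$.
\end{itemize}
So every $u\in X_N$ is possible. Conversely, $u=2l-1$ forces $u,l\ge1$. Hence there are $x,x'\in X_N$ with $x\le u<2\cdot4^Nx$ and $x'/4^N\le u\le x'$. It follows that $x\le x'<2\cdot16^Nx$. But $x_s/x_{s-1}\ge W_s/(2W_{s-1})\ge8\cdot16^N$ for all $s\geq2$. Therefore $x=x'=u$.
\end{proof}

We reduce from \textsc{Clique}, which is $\mathsf W[1]$-hard parameterized by the clique size $\kappa$~\cite{DF}. Let the graph have vertex set $\{0,\dots,n-1\}$, let $h\geq1$ be least with $3^{h-1}\ge n$, and put $Q=3^{2h}$. For $1\le i,j\le\kappa$, call a pair of vertices \emph{allowed for $(i,j)$} if $i=j$ and the vertices are equal, or if $i\ne j$ and they are adjacent. A clique of size $\kappa$ exists if and only if there are $a_1,\dots,a_\kappa$ and $a'_1,\dots,a'_\kappa$ such that $(a_i,a'_j)$ is allowed for $(i,j)$, for all $i$ and $j$.

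We introduce variables $a_i\le3^{h-1}-1$ and $V_j\le Q-1$, and force $V_j=3^ha'_j$ by a chain. Here and below, an inequality is written as a row with a slack variable.

Fix $(i,j)$, and list its allowed pairs as $(\alpha_2,\alpha'_2),\dots,(\alpha_N,\alpha'_N)$. We choose $W_2,\dots,W_N$ in turn as the least powers of $4$ that satisfy the growth condition above and
\[
  x_s\equiv(s\bmod3)+3\alpha_s+3^h\alpha'_s\pmod Q .
\]
Since $x_{s-1}\equiv s-1\pmod3$, the residue required of $W_s$ is congruent to $1$ modulo $3$. The powers of $4$ run through all such residues modulo $Q$ with period $Q/3$. So these choices exist, and $\log W_N$ is polynomial in $n$. We take the variable $u$ from Claim~\ref{claim:select} and add
\[
  u\ge2,\qquad r\le2,\qquad u=r+3a_i+V_j+Y,
\]
where $r$ and $Y$ are fresh and a chain forces $Y$ to be a multiple of $Q$. We have $r+3a_i<3^h$ and $r+3a_i+V_j<Q$. By uniqueness of the expansion in base $3$, these rows can be satisfied if and only if $(a_i,a'_j)=(\alpha_s,\alpha'_s)$ for some $s\ge2$.

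The resulting program has polynomial size and is feasible if and only if there is a clique of size $\kappa$. It consists of $O(\kappa^2)$ chains and $O(\kappa^2)$ further rows. Each chain is attached to the rest only through its last row, so its edges, if there are any, form a thread. Deleting these edges leaves $O(\kappa^2)$ non-isolated vertices. Hence the threaded treedepth is $O(\kappa^2)$.
\end{proof}

Finally, the tractability beyond treedepth is special to feasibility.

\begin{corollary}
Minimizing a linear function subject to~\eqref{S} is $\NP$-hard for path-like matrices with $\Delta=3$. Hence, if $\mathsf P\ne\NP$ and $\Delta\ge3$ is fixed, optimization over a subgraph-closed class of constraint graphs is solvable in polynomial time if and only if the class has bounded treedepth.
\end{corollary}

\begin{proof}
Take the open chain from the proof of Lemma~\ref{lem:cycle}, without teeth, and minimize $z_{\rm in}-z_{\rm out}$. The optimum is $0$ if and only if the \textsc{Subset Sum} instance has a solution. A subgraph-closed class of unbounded treedepth contains all paths, and the case of bounded treedepth is covered by~\cite{EHKKLO}.
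\end{proof}

\section{Summary and Open Problems}

Path-like integer programs without upper bounds can be tested for feasibility in time polynomial in the input size and the largest coefficient. This answers the second question of~\cite{BLPPR}. More generally, for coefficients bounded by a constant $\Delta\ge3$ and constraint graphs from a class closed under topological minors, cycles, combs, and spiders are the only obstructions to polynomial time. In their absence, each component consists of boundedly many parts of bounded treedepth that are joined by threads. With two-sided bounds or an objective, the boundary falls back to treedepth.

Two questions remain. First, our classification does not cover $\Delta\le2$. The algorithms still apply there, and spiders are hard for $\Delta=2$, but our reduction for cycles and combs needs two different primes. Second, the reduction behind Theorem~\ref{thm:param}(b) squares the parameter. It would be interesting to know whether the exponent $O(k)$ in Theorem~\ref{thm:param}(a) is optimal under the Exponential Time Hypothesis.

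\end{document}
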